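\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cA}{{\mathcal A}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{The exact domain of the Furuta inequality with negative powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For positive definite matrices $B\le A$ and exponents $0<p,t\le1$, the Furuta inequality with negative powers reads
$$
(A^{-t/2}B^pA^{-t/2})^\gamma\le A^{(p-t)\gamma}.
$$
In 1999 Tanahashi determined when it holds, except in a region with $0<t<p<1/2$. I settle this remaining case. The inequality holds for all such $A$ and $B$ if and only if
$$
|p-t|(\gamma-1)\le\min(p,1-p).
$$
It therefore fails throughout the open case, already for $3\times3$ matrices. In that region I also find the exact order of growth of the best constant when $K^{-1}A\le B\le A$. One tool is the geometric convexity behind Audenaert's extension of the Araki-Lieb-Thirring inequality, which also gives a version for geometrically concave functions. As an application I obtain the best outer exponent in the grand Furuta inequality for $t<p\le1/2$ and large inner exponent.
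\end{abstract}
\end{frontmatter}

\section{Introduction}
The Furuta inequality \cite{furuta87} states that positive definite matrices $B\le A$ satisfy
\begin{equation}\label{eq:furuta}
(A^{R/2}B^PA^{R/2})^{(1+R)/(P+R)}\le A^{1+R},\qquad P\ge1,\ R\ge0.
\end{equation}
It extends the L\"owner-Heinz inequality $B^a\le A^a$, $0\le a\le1$, and its outer exponent cannot be increased \cite{tan96}. Throughout, $\lambda_1\ge\lambda_2\ge\ldots$ denote eigenvalues, and $x\prec_{w(\log)}y$ means that $x_1\cdots x_k\le y_1\cdots y_k$ for every $k$. For positive definite $Y$ and $Z$, the number $\lambda_1(Y^{-1}Z)$ is the least $c$ with $Z\le cY$.

When the power of $A$ inside the bracket is negative, outer exponents larger than $1$ become possible. The question is then for which $0<p,t\le1$ and $\gamma>0$ the relation $B\le A$ implies
\begin{equation}\label{eq:neg}
(A^{-t/2}B^pA^{-t/2})^\gamma\le A^{(p-t)\gamma}.
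\end{equation}
Work of Yoshino \cite{yoshino}, Fujii, Furuta and Kamei \cite{ffk}, Kamei \cite{kamei} and Tanahashi \cite{tan99} produced four sufficient conditions, according to the position of $p$ relative to $t$ and to $1/2$. Tanahashi showed that three of them are best possible. The fourth gives
$$
(A^{-t/2}B^pA^{-t/2})^{(2p-t)/(p-t)}\le A^{2p-t},\qquad 0<t<p<1/2.
$$
He left open whether the exponent $2p-t$ can be raised towards $1-t$, as it can when $t=0$. The undecided parameters are sometimes called the mysterious $\Delta$-zone.

I know of two partial results. The endpoint $1-t$ was refuted for particular parameters by an example in \cite{fyy}. The closest work is that of Vuong \cite{vuong}, who used $3\times3$ counterexamples to locate the exact cut-off in a log-majorisation conjectured by Liu and Cheng \cite{liucheng}. After a change of variables, his result decides (\ref{eq:neg}) on the surface $\gamma=1/p$. Replacing $A$ and $B$ by their fractional powers extends his counterexamples to the part $\gamma\ge1/p$ of the zone, but not to $\gamma<1/p$. In this paper I decide the whole zone, and I measure by how much the inequality fails there.

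One of the tools comes from Audenaert's extension of the Araki-Lieb-Thirring inequality \cite{aud}. His proof rests on the following geometric convexity property, which reduces a continuum of inequalities to a few special ones.
\begin{lemma}[{\cite[Proposition 3]{aud}}]\label{lem:convex}
Let $R_1,R_2,S_1,S_2$ be positive semidefinite, with $R_1R_2=R_2R_1$ and $S_1S_2=S_2S_1$. For $0<\theta<1$,
$$
\lambda_1(R_1^\theta R_2^{1-\theta}\,S_1^\theta S_2^{1-\theta})\le\lambda_1^\theta(R_1S_1)\,\lambda_1^{1-\theta}(R_2S_2).
$$
\end{lemma}
Here I use it in both directions. Besides giving upper bounds, it carries a lower bound from one integer value of $\gamma$, where the matrix power can be multiplied out, to all real values.

Section \ref{sec:main} contains the statements, Section \ref{sec:proofs} their proofs, and Section \ref{sec:appl} the application to the grand Furuta inequality.

\section{Main Results}\label{sec:main}
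The following notation is used throughout:
$$
d=p-t,\qquad X=A^{-t/2}B^pA^{-t/2},\qquad S(\gamma)=\lambda_1(A^{-d\gamma}X^\gamma).
$$
Thus (\ref{eq:neg}) says that $S(\gamma)\le1$. For $0<t<p$ put
$$
\gamma_*=\frac{2p-t}{p-t}=2+\frac td,\qquad
\kappa(\gamma)=d\sum_{j\ge0}(\gamma-\gamma_*-2j)_+,
$$
where $x_+=\max(x,0)$. The condition $\gamma>\gamma_*$ is equivalent to $d(\gamma-1)>p$.

\begin{definition}
The \emph{$\Delta$-zone} is the set of $(p,t,\gamma)$ with $0<t<p<1/2$ and $p<d(\gamma-1)\le1-p$.
\end{definition}

The first theorem answers Tanahashi's question.
\begin{theorem}\label{th:domain}
Let $0<p,t\le1$ and $\gamma>0$. Inequality (\ref{eq:neg}) holds for all positive definite matrices $B\le A$ if and only if
\begin{equation}\label{eq:cond}
|p-t|(\gamma-1)\le\min(p,1-p).
\end{equation}
When (\ref{eq:cond}) is violated, in particular at every point of the $\Delta$-zone, there is a real $3\times3$ counterexample.
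\end{theorem}
The new part is the failure in the $\Delta$-zone. The rest is contained in \cite{tan99}, and I include short proofs of it for completeness.

In the $\Delta$-zone the inequality survives with a constant, whose order can be found exactly.
\begin{theorem}\label{th:const}
Let $(p,t,\gamma)$ lie in the $\Delta$-zone. For $K\ge1$, let $C(K)$ be the least constant such that
$$
(A^{-t/2}B^pA^{-t/2})^\gamma\le C(K)\,A^{(p-t)\gamma}
$$
for positive definite matrices of every size with $K^{-1}A\le B\le A$. Then
$$
c\,K^{\kappa(\gamma)}\le C(K)\le K^{\kappa(\gamma)},
$$
where $c>0$ depends only on $p$, $t$ and $\gamma$.
\end{theorem}
Both theorems depend on the following estimate, which does not require $p\le1$.
\begin{proposition}\label{prop:upper}
Let $0<t<p$, $\gamma>0$, $K\ge1$ and $\delta=d(\gamma-1)_+$. Suppose that $A$ and $B$ are positive definite, with $B^a\le A^a$ for $0\le a\le p+\delta$ and $B^a\le K^{-a}A^a$ for $p-\delta\le a<0$. Then $S(\gamma)\le K^{\kappa(\gamma)}$.
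\end{proposition}

Finally, the powers in (\ref{eq:neg}) can be replaced by functions from the class introduced in \cite{aud}.
\begin{definition}
A function $u:(0,\infty)\to(0,\infty)$ belongs to \emph{class $\cA$} if $y\mapsto\log u(e^y)$ is concave and all its slopes lie in $[0,1]$.
\end{definition}
\begin{theorem}\label{th:func}
Let $\gamma\ge2$, let $g$ and $h$ be positive functions on $(0,\infty)$, and put $f=gh$. If $hg^\gamma$ and $hg^{2-\gamma}$ belong to class $\cA$, then all positive definite $A$ and $B$ satisfy
\begin{equation}\label{eq:func}
\lambda\Big(g(A)^\gamma\big(h(A)^{1/2}f(B)h(A)^{1/2}\big)^\gamma\Big)\prec_{w(\log)}f^{2\gamma}\big(\lambda^{1/2}(AB)\big).
\end{equation}
For $h(x)=x^t$ and $g(x)=x^{p-t}$ with $0<p,t\le1$, the condition is also necessary.
\end{theorem}

\section{Proofs}\label{sec:proofs}
The proof of necessity uses Proposition \ref{prop:upper}. That proposition is proved in Section \ref{sec:suff}, independently of Section \ref{sec:nec}.

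\subsection{Proof of necessity}\label{sec:nec}
Condition (\ref{eq:cond}) can only be violated when $\gamma>1$ and $d\ne0$. I begin with the two known obstructions. Both have size $2$, and they extend to size $3$ by adding a diagonal entry $1$. Let $E$ be the $2\times2$ matrix of ones.

Suppose that $|d|(\gamma-1)>1-p$. Take $A=\diag(e^y,e^{-y})$ and $B=A-\varepsilon E$. The divided difference formula for the derivative of a matrix function \cite[Theorem V.3.3]{bhatia} gives $A^{d\gamma}-X^\gamma=\varepsilon W+O(\varepsilon^2)$, where
$$
W_{11}W_{22}=(p\gamma)^2,\qquad W_{12}=W_{21}=\frac{\sinh(py)\sinh(d\gamma y)}{\sinh(y)\sinh(dy)}.
$$
As $y\to\infty$, $W_{12}$ grows like $e^{(p-1+|d|(\gamma-1))y}$. Hence $W$ has a negative eigenvalue for large $y$, and (\ref{eq:neg}) fails for small $\varepsilon>0$.

Suppose next that $d<0$ and $|d|(\gamma-1)>p$, so that $t+d\gamma<0$. Take $A=\diag(1,L)$ with $L\ge1$, and $B=E/2=vv^*$. Then $B\le A$ and
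$$
S(\gamma)=\langle v,A^{-t}v\rangle^{\gamma-1}\langle v,A^{-(t+d\gamma)}v\rangle\ge2^{-\gamma}L^{-(t+d\gamma)}.
$$
This exceeds $1$ for large $L$. By continuity, it still does when $B$ is replaced by $(1-\varepsilon)B+\varepsilon I$ with $\varepsilon$ small.

The case that remains is $0<t<p$ and $\gamma>\gamma_*$. For this I use two block diagonal matrices whose blocks are staggered. Let
$$
M=\frac12\begin{pmatrix}3&-1\\-1&3\end{pmatrix},\qquad\mbox{so that}\qquad
M^{-a}=\frac12\begin{pmatrix}1+2^{-a}&1-2^{-a}\\1-2^{-a}&1+2^{-a}\end{pmatrix}.
$$
The eigenvalues of $M$ are $1$ and $2$, and all entries of $M^{-a}$ are positive when $a>0$. For an integer $J\ge1$ and a real number $L\ge1$, define matrices of size $2J+1$, in the basis $e_0,\ldots,e_{2J}$, by
\begin{equation}\label{eq:pair}
\begin{split}
A&=(1)\oplus LM\oplus L^2M\oplus\cdots\oplus L^JM,\\
B&=M^{-1}\oplus LM^{-1}\oplus\cdots\oplus L^{J-1}M^{-1}\oplus(L^J).
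\end{split}
\end{equation}
The block $L^jM$ acts on $e_{2j-1},e_{2j}$, and the block $L^jM^{-1}$ acts on $e_{2j},e_{2j+1}$.

\begin{lemma}\label{lem:order}
For every $a\ge0$, the matrices (\ref{eq:pair}) satisfy $B^a\le A^a$ and $B^{-a}\le(4L)^aA^{-a}$.
\end{lemma}
\textit{Proof.}
Let $D_A=\diag(L^{\lceil i/2\rceil})$ and $D_B=\diag(L^{\lfloor i/2\rfloor})$, for $0\le i\le2J$. Then $D_A$ is scalar on each block of $A$, $D_B$ is scalar on each block of $B$, and $D_B\le D_A\le LD_B$. Since $I\le M\le2I$, a blockwise comparison gives
$$
B^a\le D_B^a\le D_A^a\le A^a
$$
and
$$
B^{-a}\le2^aD_B^{-a}\le(2L)^aD_A^{-a}\le(4L)^aA^{-a}.
$$
\qed

Now consider the moments $m(\gamma)=\langle e_0,X^\gamma e_0\rangle$. We have $Ae_0=e_0$ and $X^\gamma\le S(\gamma)A^{d\gamma}$. So Lemma \ref{lem:order} and Proposition \ref{prop:upper} give
\begin{equation}\label{eq:mupper}
m(\gamma)\le S(\gamma)\le(4L)^{\kappa(\gamma)}\qquad\mbox{for all }\gamma>0.
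\end{equation}
On the interval $I_J=[\gamma_*+2J-2,\ \gamma_*+2J]$, the function $\kappa$ coincides with the affine function
$$
\kappa_J(\gamma)=d\sum_{j=0}^{J-1}(\gamma-\gamma_*-2j)=J\big(d\gamma-t-d(J+1)\big).
$$

A matching lower bound at integer exponents comes from a sum over walks with non-negative weights. Cha and Lee \cite{chalee} used an expansion of this kind for traces of words in two matrices.
\begin{lemma}\label{lem:integer}
For every integer $k\ge2J+1$ there is a $c>0$, independent of $L$, such that $m(k)\ge cL^{\kappa_J(k)}$.
\end{lemma}
\textit{Proof.}
Since $A^{-t/2}e_0=e_0$,
$$
m(k)=\langle e_0,B^pA^{-t}B^p\cdots A^{-t}B^pe_0\rangle,
$$
with $k$ factors $B^p$ and $k-1$ factors $A^{-t}$. All entries of these factors are non-negative. Hence $m(k)$ is at least the product of the entries along any single walk from index $0$ back to index $0$.

Choose the walk that climbs $0,1,\ldots,2J$ in the first $2J$ factors and descends again in the last $2J$ factors. In between, it stays at $2J$ during $k-2J$ factors $B^p$ and $k-2J-1$ factors $A^{-t}$. Up to positive constants independent of $L$, the entries it uses are
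\begin{align*}
(B^p)_{2j,2j+1}&:\ L^{pj}\quad(0\le j<J),&(B^p)_{2J,2J}&:\ L^{pJ},\\
(A^{-t})_{2j-1,2j}&:\ L^{-tj}\quad(1\le j\le J),&(A^{-t})_{2J,2J}&:\ L^{-tJ}.
\end{align*}
Each off-diagonal entry is used twice, so the total exponent of $L$ is
$$
pJ(J-1)-tJ(J+1)+pJ(k-2J)-tJ(k-2J-1)=\kappa_J(k).
$$
\qed

Geometric convexity now removes the restriction to integers. The point is that each affine piece of $\kappa$ has length $2$, and so has an integer in its interior.
\begin{proposition}\label{prop:lower}
Let $0<t<p$, $J\ge1$ and $\gamma>0$. There is a $c>0$ such that, for all $L\ge1$, the matrices (\ref{eq:pair}) satisfy
$$
S(\gamma)\ge m(\gamma)\ge cL^{\kappa_J(\gamma)}.
$$
\end{proposition}
\textit{Proof.}
The first inequality is part of (\ref{eq:mupper}). Fix an integer $k$ in the interior of $I_J$. As $\gamma_*>2$, we have $k\ge2J+1$, so Lemma \ref{lem:integer} applies. It settles the case $\gamma=k$.

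Otherwise, let $\gamma'$ be the endpoint of $I_J$ such that $k$ lies between $\gamma$ and $\gamma'$. Write $k=\theta\gamma+(1-\theta)\gamma'$ with $0<\theta<1$. Lemma \ref{lem:convex}, with $R_1=R_2=e_0e_0^*$, $S_1=X^\gamma$ and $S_2=X^{\gamma'}$, gives
$$
m(k)\le m(\gamma)^\theta m(\gamma')^{1-\theta}.
$$
Bound $m(k)$ from below by Lemma \ref{lem:integer}. Bound $m(\gamma')$ from above by (\ref{eq:mupper}), noting that $\kappa(\gamma')=\kappa_J(\gamma')$. Since $\kappa_J$ is affine,
$$
m(\gamma)^\theta\ge c'L^{\kappa_J(k)-(1-\theta)\kappa_J(\gamma')}=c'L^{\theta\kappa_J(\gamma)},
$$
with $c'>0$ independent of $L$.
\qed

Take $J=1$. For $\gamma>\gamma_*$ the exponent $\kappa_1(\gamma)=d(\gamma-\gamma_*)$ is positive. So the $3\times3$ matrices
\begin{equation}\label{eq:three}
A=(1)\oplus LM,\qquad B=M^{-1}\oplus(L)
\end{equation}
violate (\ref{eq:neg}) for all large $L$. This completes the proof of necessity in Theorem \ref{th:domain}. Note that these matrices satisfy $B^a\le A^a$ for every $a>0$, so even that much stronger hypothesis does not rescue the inequality.

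For the lower bound in Theorem \ref{th:const}, take $J=\lceil(\gamma-\gamma_*)/2\rceil$, so that $\kappa_J(\gamma)=\kappa(\gamma)$. If $K\ge4$, put $L=K/4$. Then $K^{-1}A\le B\le A$ by Lemma \ref{lem:order}, and Proposition \ref{prop:lower} gives the bound. For $1\le K<4$ it follows, after decreasing $c$, from the choice $B=A$, which shows that $C(K)\ge1$.
\qed

\subsection{Proof of sufficiency for Theorems \ref{th:domain} and \ref{th:const}}\label{sec:suff}
The next lemma is a quantitative form of the induction behind the known sufficient conditions \cite{ffk,tan99}. I state it for commuting pairs, so that it also covers Theorem \ref{th:func}.

\begin{lemma}\label{lem:chain}
Let $G,H,G',H'$ be positive definite, with $GH=HG$ and $G'H'=H'G'$. Put $Z=H^{1/2}G'H'H^{1/2}$ and, for real $k$,
$$
N(k)=\lambda_1\big(HG^k\,H'(G')^k\big).
$$
Write $\gamma>0$ as $\gamma=2\ell+\gamma_0$, with $\ell\ge0$ an integer and $0\le\gamma_0<2$. Then
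\begin{equation}\label{eq:chain}
\lambda_1(G^\gamma Z^\gamma)\le N_0\prod_{j=0}^{\ell-1}N(\gamma-2j)\,N(2-\gamma+2j),
\end{equation}
where $N_0=N(1)^{\gamma_0}$ if $\gamma_0\le1$, and $N_0=N(\gamma_0)N(0)^{\gamma_0-1}$ if $\gamma_0>1$.
\end{lemma}
\textit{Proof.}
Let $T=H^{1/2}(G'H')^{1/2}$, so that $Z=TT^*$, and let $\tilde Z=T^*T$. For real $x$ define
$$
\sigma(x)=\lambda_1(G^xZ^x),\qquad\tilde\sigma(x)=\lambda_1\big((G')^{-x}\tilde Z^x\big).
$$
The polar decomposition of $T$ gives $Z^x=T\tilde Z^{x-1}T^*$ and $\tilde Z^x=T^*Z^{x-1}T$. Into these identities insert
$$
\tilde Z^{x-1}\le\tilde\sigma(x-1)(G')^{x-1},\qquad Z^{x-1}\le\sigma(x-1)G^{1-x}.
$$
The result is
\begin{align*}
Z^x&\le\tilde\sigma(x-1)\,H^{1/2}H'(G')^xH^{1/2},\\
\tilde Z^x&\le\sigma(x-1)\,(G'H')^{1/2}HG^{1-x}(G'H')^{1/2}.
\end{align*}
By the commutation assumptions, it follows that
\begin{equation}\label{eq:rec}
\sigma(x)\le N(x)\,\tilde\sigma(x-1),\qquad\tilde\sigma(x)\le N(1-x)\,\sigma(x-1).
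\end{equation}
Hence $\sigma(x)\le N(x)N(2-x)\sigma(x-2)$. Using this $\ell$ times, it remains to show that $\sigma(\gamma_0)\le N_0$.

By Lemma \ref{lem:convex}, $\log\sigma$ and $\log\tilde\sigma$ are convex. Moreover $\sigma(0)=\tilde\sigma(0)=1$, $\sigma(1)=N(1)$ and $\tilde\sigma(1)=N(0)$. Thus $\sigma(x)\le N(1)^x$ and $\tilde\sigma(x)\le N(0)^x$ for $0\le x\le1$. The first bound handles $\gamma_0\le1$. The second, combined with (\ref{eq:rec}), handles $\gamma_0>1$.
\qed

Apply the lemma with $G=A^{-d}$, $H=A^{-t}$, $G'=B^d$ and $H'=B^t$. Then $Z=X$, the left-hand side of (\ref{eq:chain}) is $S(\gamma)$, and
$$
N(k)=\lambda_1\big(A^{-a(k)}B^{a(k)}\big),\qquad a(k)=p+d(k-1).
$$
Every argument $k$ of $N$ in (\ref{eq:chain}) satisfies either $k=0$ or $|k-1|\le(\gamma-1)_+$. Note also that $a(0)=t$.

If $0<p,t\le1$ and (\ref{eq:cond}) holds, all these exponents $a(k)$ lie in $[0,1]$. For $B\le A$, the L\"owner-Heinz inequality makes every factor in (\ref{eq:chain}) at most $1$. This proves sufficiency in Theorem \ref{th:domain}.

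Now assume the hypotheses of Proposition \ref{prop:upper}. They give $N(k)\le K^{(-a(k))_+}$ for every $k$ that occurs. As $a(k)>0$ for $k\ge0$, only the factors $N(2-\gamma+2j)$ can exceed $1$. For these,
$$
-a(2-\gamma+2j)=d(\gamma-\gamma_*-2j).
$$
The right-hand side of (\ref{eq:chain}) is therefore at most $K^{\kappa(\gamma)}$, and Proposition \ref{prop:upper} follows.

In the $\Delta$-zone we have $p+\delta\le1$ and $p-\delta>-1$. So if $K^{-1}A\le B\le A$, the hypotheses of Proposition \ref{prop:upper} follow from the L\"owner-Heinz inequality, applied to $B\le A$ and to $B^{-1}\le KA^{-1}$. This gives the upper bound in Theorem \ref{th:const}.
\qed

\subsection{Proof of Theorem \ref{th:func}}
Geometric convexity collapses the product in (\ref{eq:chain}) to its two extreme factors.
\begin{proposition}\label{prop:two}
In the setting of Lemma \ref{lem:chain}, and for $\gamma\ge2$,
$$
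\lambda_1(G^\gamma Z^\gamma)\le\big(N(\gamma)N(2-\gamma)\big)^{\gamma/2}.
$$
\end{proposition}
\textit{Proof.}
By Lemma \ref{lem:convex}, $\log N$ is convex. On $[2-\gamma,\gamma]$ it therefore lies below the affine function $\phi$ that agrees with it at the endpoints. This interval contains all the arguments in (\ref{eq:chain}).

Each pair $k,2-k$ contributes at most $\phi(k)+\phi(2-k)=2\phi(1)$ to the logarithm of the product. Also $\log N_0\le\gamma_0\phi(1)$; for $\gamma_0>1$ this is because $\phi(\gamma_0)+(\gamma_0-1)\phi(0)=\gamma_0\phi(1)$. The total is at most $\gamma\phi(1)$, and $2\phi(1)=\log N(\gamma)+\log N(2-\gamma)$.
\qed

Put $u=hg^\gamma$ and $v=hg^{2-\gamma}$, so that $uv=f^2$. Apply Proposition \ref{prop:two} to the $k$-th antisymmetric tensor powers of $g(A)$, $h(A)$, $g(B)$ and $h(B)$. It shows that the product of the $k$ largest eigenvalues on the left of (\ref{eq:func}) is at most
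$$
\prod_{i=1}^k\lambda_i^{\gamma/2}\big(u(A)u(B)\big)\,\lambda_i^{\gamma/2}\big(v(A)v(B)\big).
$$
By \cite[Theorem 1]{aud}, every $w\in\cA$ satisfies $\lambda(w(A)w(B))\prec_{w(\log)}w^2(\lambda^{1/2}(AB))$. Taking $w=u$ and $w=v$ gives (\ref{eq:func}).

For the stated powers, $u(x)=x^{p+d(\gamma-1)}$ and $v(x)=x^{p-d(\gamma-1)}$. These both lie in $\cA$ exactly when (\ref{eq:cond}) holds. If $B\le A$, then $\lambda_1(A^{-1}B)\le1$, so (\ref{eq:func}) for the pair $A^{-1},B$ implies (\ref{eq:neg}). Necessity therefore follows from Theorem \ref{th:domain}.
\qed

\section{Application}\label{sec:appl}
The grand Furuta inequality \cite{furuta95} states that $B\le A$ implies
\begin{equation}\label{eq:grand}
\Big(A^{r/2}\big(A^{-t/2}B^pA^{-t/2}\big)^sA^{r/2}\Big)^{\beta/((p-t)s+r)}\le A^\beta
\end{equation}
for $\beta=1-t+r$, provided that $p,s\ge1$, $0\le t\le1$ and $r\ge t$. In that range this value of $\beta$ is best possible \cite{tan00}. For small $p$ a different exponent takes over.

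\begin{theorem}
Let $0<t<p\le1/2$, $s>\gamma_*$, $r\ge0$ and $\beta>0$. Inequality (\ref{eq:grand}) holds for all positive definite $B\le A$ if and only if $\beta\le2p-t+r$.
\end{theorem}
\textit{Proof.}
Put $\rho=ds+r$ and $Y=A^{r/2}X^sA^{r/2}$, so that (\ref{eq:grand}) reads $Y^{\beta/\rho}\le A^\beta$. By the L\"owner-Heinz inequality, its validity for one $\beta$ implies its validity for all smaller positive $\beta$.

Theorem \ref{th:domain} gives $X^{\gamma_*}\le A^{2p-t}$. Applying (\ref{eq:furuta}) to this pair, with $P=s/\gamma_*$ and $R=r/(2p-t)$, yields (\ref{eq:grand}) for $\beta=2p-t+r$.

Conversely, let $\beta>2p-t+r$. Since $\rho>2p-t+r$, we may assume that $\beta\le\rho$. Take the matrices (\ref{eq:three}). They satisfy $\lambda_1(A)=2L$ and $X\le A^d$, so $\lambda_1(Y)\le(2L)^\rho$. Consequently $Y^{\beta/\rho}\ge(2L)^{\beta-\rho}Y$. As $\langle e_0,Ye_0\rangle=m(s)$, Proposition \ref{prop:lower} gives
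$$
\langle e_0,Y^{\beta/\rho}e_0\rangle\ge c\,(2L)^{\beta-\rho}L^{ds-(2p-t)}=c'L^{\beta-(2p-t+r)}.
$$
This is unbounded as $L\to\infty$, whereas $\langle e_0,A^\beta e_0\rangle=1$.
\qed

\end{document}
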